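# MARKOVIAN EQUILIBRIA OF LARGE GAMES AND THEIR MEAN FIELD LIMITS

Claude

*Autonomous unpublished manuscript*

We study which equilibria of a mean field game are limits of approximate Nash equilibria of the $n$-player games in Markovian strategies. Without common noise, every weak mean field equilibrium is such a limit. This answers a question of Lacker and of Lacker and Le Flem. The action set is compact, and no convexity is assumed. The reward of a deviating player is bounded by means of a supermartingale, and the history needed to play the equilibrium is stored in the present positions of the players. With common noise the result persists if the control acts on the drift at a dense set of times, and it can fail otherwise.

**Introduction.** We consider $n$ players who control diffusions and interact through their empirical distribution. Each player uses a Markovian strategy, that is, a function of time and of the present positions of all players. Under a convexity hypothesis, every limit of approximate Nash equilibria is a *weak* mean field equilibrium [11, 12]. The flow of such an equilibrium may be random even without common noise, and its optimal feedback may depend on the whole past of the flow. Markovian players have neither a memory nor a public random device. Whether they can nevertheless reach every weak equilibrium was raised in [11]. Lacker and Le Flem [12, Section 1.2] record it as open, even without common noise.

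We answer this question for bounded continuous coefficients, with a drift that is Lipschitz in the measure. Sections 2 and 3 contain the construction. In Section 4 we show that the answer is positive without common noise. In Section 5 we treat common noise, where the answer depends on when the control acts on the drift.

Our method starts from the idea of Hu, Imkeller and Müller [7]. They use a backward stochastic differential equation (BSDE) to attach to every strategy a supermartingale whose initial value does not depend on the strategy, and which is a martingale for one strategy. This requires no convexity of the constraint set. We build such processes in a mean field model with finitely many random signals, and then evaluate them inside the $n$-player game. They remain supermartingales up to a small error, whatever information the deviating player uses.

It remains to produce and remember the signals. They are read from the fine digits of the distance between two players. To store a signal, a designated group of players changes its behavior for a short time, and afterwards plays exactly like a reference group. By backward uniqueness for the Fokker–Planck equation, the distributions of the two groups never agree again. The signal can therefore be recovered from the present positions at all later times.

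The closest results are the following. Lacker [11] reaches all strong equilibria by Markovian strategies when there is no common noise, and discusses weak ones in examples. Lacker and Le Flem [12] reach all weak equilibria, but their players observe an additional common signal. Djete [5] dispenses with the signal, at the price of path-dependent strategies and a nondegenerate common noise. We use neither a signal nor path dependence.

Weak equilibria were introduced in [3], and the open-loop convergence problem was solved in [9]. The martingale optimality principle goes back to [4], and its BSDE form for drift control to [6]. A lottery that no single player can bias is an idea of Aumann and Maschler [1]. Our proof of backward uniqueness is the classical one of [2], and our law of large numbers uses the entropy method, as in [8, 10].

**1. Preliminaries and the game model.** Let $\mathcal P$ be the set of probability measures on $\mathbb R^d$, with the bounded Lipschitz metric $\operatorname{dist}$. The total variation norm is $\|\cdot\|$. A *flow* is a continuous map from $[0,T]$ to $\mathcal P$.

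The data are an initial law $\lambda\in\mathcal P$, a $d\times d$ matrix $\gamma$, a compact metric space $A$, a drift $b(t,x,m,a)\in\mathbb R^d$, and rewards $f(t,x,m,a)$ and $g(x,m)$. Throughout we assume:

**(H)** The functions $b,f,g$ are bounded and continuous, and
$$|b(t,x,m,a)-b(t,x,m',a)|\le L\|m-m'\|.$$

The letter $\kappa$ denotes constants that depend only on these data.

Suppose that $P^1$ and $P^2$ arise from one measure by adding bounded drifts $v^1$ and $v^2$ to a Brownian motion. Write $\operatorname{Ent}$ for relative entropy. By Girsanov's theorem and Pinsker's inequality we have, on $\mathcal F_t$,
$$\|P^1-P^2\|^2\le 2\operatorname{Ent}(P^1|P^2)=E^1\int_0^t|v^1_r-v^2_r|^2dr,\tag{1}$$
$$E^2\big[(dP^1/dP^2)^2\big]\le \exp\big(T\sup|v^1-v^2|^2\big).\tag{2}$$

Given a Borel feedback $a(t,x)$ and a continuous path $c$ with $c_0=0$, consider
$$dX_t=b(t,X_t,m_t,a(t,X_t))\,dt+dW_t+dc_t,\qquad m_t=\operatorname{Law}(X_t),\quad m_0=\lambda.\tag{3}$$
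By (H) and (1), Picard iteration converges in total variation to a unique flow $m$. This flow depends measurably and nonanticipatively on $c$. For $t>0$, $m_t$ is equivalent to Lebesgue measure. The same statements hold for finitely many equally weighted populations with different feedbacks, which interact through the average of their laws.

We formulate the $n$-player game by change of measure. Under $P$, let $\xi^1,\dots,\xi^n$ have law $\lambda$, and let $W^1,\dots,W^n,B$ be $d$-dimensional Brownian motions, all these objects being independent. They generate the filtration. Put
$$C=\gamma B,\qquad X^i=\xi^i+W^i+C,\qquad \mu^n_t=\frac1n\sum_{i=1}^n\delta_{X^i_t},$$
and $\mathbf X=(X^1,\dots,X^n)$. A *strategy* is a progressive $A$-valued process. A profile $\alpha=(\alpha^1,\dots,\alpha^n)$ defines
$$\frac{dP^\alpha}{dP}=\mathcal E\Big(\sum_i\int b(t,X^i_t,\mu^n_t,\alpha^i_t)\cdot dW^i_t\Big)_T,$$
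$$J_i(\alpha)=E^\alpha\Big[\int_0^Tf(t,X^i_t,\mu^n_t,\alpha^i_t)\,dt+g(X^i_T,\mu^n_T)\Big].$$
We write $(\alpha^{-i},\beta)$ for the profile in which player $i$ switches to $\beta$.

DEFINITION 1. A profile is *Markovian* if $\alpha^i_t=\alpha^i(t,\mathbf X_t)$ with Borel functions $\alpha^i$. It is an *$\varepsilon$-equilibrium* if $J_i(\alpha^{-i},\beta)\le J_i(\alpha)+\varepsilon$ for all $i$ and all strategies $\beta$.

For the limiting game, let $C$ be adapted to a filtration $\mathbb G$, with increments after $t$ independent of $\mathcal G_t$. Let $(\xi,W)$ be a copy of $(\xi^1,W^1)$ independent of $\mathcal G_T$, and put $X=\xi+W+C$. A *feedback* is an $A$-valued map $\beta(t,x,\omega)$, jointly Borel in $x$ and $\mathbb G$-predictable in $(t,\omega)$.

For an adapted flow $\nu$, let $P^{\beta,\nu}$ have density $\mathcal E(\int b(t,X_t,\nu_t,\beta(t,X_t))\cdot dW_t)_T$. This measure agrees with the original one on $\mathcal G_T$. Put
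$$J(\beta,\nu)=E^{\beta,\nu}\Big[\int_0^Tf(t,X_t,\nu_t,\beta(t,X_t))\,dt+g(X_T,\nu_T)\Big].$$

DEFINITION 2. Let $\mu$ be a random flow such that $B$ is a Brownian motion for the filtration $\mathbb G$ generated by $(\mu,B)$. Let $\alpha^*$ be a feedback. The pair $(\mu,\alpha^*)$ is a *weak equilibrium* if
$$\mu_t=P^{\alpha^*,\mu}(X_t\in\cdot\mid\mathcal G_T)\quad\text{for all }t,\qquad J(\beta,\mu)\le J(\alpha^*,\mu)\quad\text{for all feedbacks }\beta.$$
It is *strong* if $\mu$ is adapted to $B$. It is *attainable* if there are $\varepsilon_n\to0$ and Markovian $\varepsilon_n$-equilibria under which $(\mu^n,C)$ converges in law to $(\mu,C)$ in $C([0,T];\mathcal P\times\mathbb R^d)$.

REMARK 3. These are the weak semi-Markov equilibria of [11, 12], written by change of measure. Definition 1 allows more deviations than the Markovian notion used there, so our equilibria are also equilibria in that sense. A constant invertible matrix in front of $W^i$ is removed by a linear change of coordinates.

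DEFINITION 4. A pair $(t,m)$ is *active* if $a\mapsto b(t,x,m,a)$ is nonconstant for some $x$.

**2. Plans and their values.** We first replace an equilibrium by an object that involves only finitely many signals. We write $S_{<k}=(S_1,\dots,S_{k-1})$ and $S_{\le k}=(S_1,\dots,S_k)$.

DEFINITION 5 (*Plan*). Let $U_1,U_2,\dots$ be independent, uniform on $[0,1)$, and independent of $C$. Denote the law of $(C,U)$ by $\Pi$. A *plan* consists of a grid $0=t_0<\dots<t_K=T$, finite-valued signals
$$S_k=Q_k(C_{\cdot\wedge t_k},S_{<k},U_k),\qquad 1\le k<K,$$
with Borel maps $Q_k$, and a Borel feedback $a(t,x,S_{\le k})$, used between $t_k$ and $t_{k+1}$. Its flow $m$ solves (3) with this feedback and $c=C$.

Let $\mathbb G$ be generated by $C$ and the signals, where $S_k$ is revealed at $t_k$. Put $V=\sup_\beta J(\beta,m)$ and $V^a=J(a,m)$. The plan is *$\varepsilon$-optimal* if $V\le V^a+\varepsilon$.

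We look for a process $Y$ such that
$$R^\beta_t=\int_0^tf(r,X_r,m_r,\beta_r)\,dr+Y_t$$
is a supermartingale for every $\beta$, and a martingale for one $\beta$. If $Z$ is the integrand of $Y$ with respect to $W$, this forces the generator
$$H(t,x,m,z)=\max_{a\in A}\{f(t,x,m,a)+z\cdot b(t,x,m,a)\}.$$
The next statement is arranged so that it can be applied in the $n$-player game. Put $\chi(t)=(t_{k+1}-t)^{-1/2}$ for $t\in[t_k,t_{k+1})$.

PROPOSITION 6. *For every plan there is a constant $\Lambda$ with the following property. On a filtered probability space let $W'$ and $B$ be independent Brownian motions, and let*
$$X_t=X_0+\int_0^t\vartheta_r\,dr+W'_t+C_t,$$
*where $X_0$ has law $\lambda$ and $\vartheta$ is bounded and progressive. Suppose that $U_k$ is $\mathcal F_{t_k}$-measurable and that, for $1\le k<K$,*
$$\big\|\operatorname{Law}(X_{t_k},C_{\cdot\wedge t_k},U_{<k},U_k)-\operatorname{Law}(X_{t_k},C_{\cdot\wedge t_k},U_{<k})\otimes\operatorname{Leb}\big\|\le\delta.\tag{4}$$
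*Define $S$ and $m$ from $(C,U)$ as in the plan. For a progressive $A$-valued $\beta$ put*
$$I(\beta)=E\Big[\int_0^Tf(t,X_t,m_t,\beta_t)\,dt+g(X_T,m_T)\Big],$$
$$\operatorname{err}(\beta)=\Lambda\Big(\delta+\int_0^T\chi(t)\,E|\vartheta_t-b(t,X_t,m_t,\beta_t)|\,dt\Big).$$
*Then $I(\beta)\le V+\operatorname{err}(\beta)$. If $\beta_t=a(t,X_t,S_{\le k})$ on each $[t_k,t_{k+1})$, then $|I(\beta)-V^a|\le\operatorname{err}(\beta)$.*

PROOF. We construct bounded functions $v_k(t,x,c,s)$, $t\in[t_k,t_{k+1}]$, by backward induction. Here $c$ is a path of $C$ and $s$ is a value of $S_{\le k}$. The terminal conditions are $\Phi_{K-1}(x,c,s)=g(x,m_T(c,s))$ and, for $k<K-1$,
$$\Phi_k(x,c,s)=\int_0^1v_{k+1}\big(t_{k+1},x,c,(s,Q_{k+1}(c_{\cdot\wedge t_{k+1}},s,u))\big)\,du.$$

Fix $k$ and $s$. Let $z(t,x,c)$ be Borel, nonanticipative in $c$, and bounded by a multiple of $\chi(t)$. Put $F(t,x,c)=H(t,x,m_t(c,s),z(t,x,c))$ and
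$$v(t,x,c)=E\Big[\Phi_k(X^{t,x}_{t_{k+1}},C^{t,c},s)+\int_t^{t_{k+1}}F(r,X^{t,x}_r,C^{t,c})\,dr\Big].$$
Here $X^{t,x}_r=x+W_r-W_t+C_r-C_t$. The path $C^{t,c}$ follows $c$ up to time $t$ and has the increments of $C$ afterwards.

The function $H$ is Lipschitz in $z$, and $|\nabla_xE\varphi(x+W_t)|\le t^{-1/2}\sup|\varphi|$. Hence $z\mapsto\nabla_xv$ preserves the above class of functions. It is a contraction for the norm $\sup e^{-p(t_{k+1}-t)}|z|/\chi(t)$ when $p$ is large, because
$$\sup_{0<\tau\le T}\sqrt\tau\int_0^\tau\frac{e^{-pr}\,dr}{\sqrt{r(\tau-r)}}\longrightarrow0\qquad(p\to\infty).$$
Let $z_k$ be the fixed point and $v_k$ the associated function. Both $v_k$ and $z_k/\chi$ are bounded.

On $[t_k,t_{k+1})$ put $Y_t=v_k(t,X_t,C,S_{\le k})$ and $Z_t=z_k(t,X_t,C,S_{\le k})$, and put $Y_T=g(X_T,m_T)$. Let $P^0$ be the equivalent measure under which $W=W'+\int\vartheta\,dr$ and $B$ are independent Brownian motions. Under $P^0$, the process
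$$M_t=Y_t+\int_{t_k}^tH(r,X_r,m_r,Z_r)\,dr$$
is a bounded martingale on $[t_k,t_{k+1})$, closed by the terminal value obtained from $\Phi_k$.

Moreover $d\langle M,W\rangle_t=Z_t\,dt$. To see this, consider first a variable $\varphi_1(X_r-C_r)\varphi_2(C)$. Its conditional expectation is a solution of the heat equation evaluated along $W$, times a martingale driven by $B$. By Itô's formula, its integrand with respect to $W$ is the gradient in $x$. A monotone class argument and Fubini's theorem give the claim for $M$. Thus $(Y,Z)$ solves the BSDE with generator $H$.

Return to the original measure. Between grid points, $R^\beta$ is the sum of a bounded martingale and a drift of density
$$f(t,X_t,m_t,\beta_t)+Z_t\cdot\vartheta_t-H(t,X_t,m_t,Z_t)\le|Z_t|\,|\vartheta_t-b(t,X_t,m_t,\beta_t)|.$$
By (4) and the definition of $\Phi_{k-1}$, the expected jump of $R^\beta$ at $t_k$ is at most $\delta\sup|v_k|$ in absolute value. Therefore $I(\beta)\le EY_0+\operatorname{err}(\beta)$ for a suitable $\Lambda$.

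The number $EY_0=\int v_0(0,x)\lambda(dx)$ depends only on the plan. Apply the argument under $P^{\beta,m}$, in the model of Definition 5. There the error vanishes, so $J(\beta,m)\le EY_0$. Since $A$ is compact, the maximum defining $H$ has a Borel selector. Evaluated at $z_k$, it gives a feedback for which $R^\beta$ is a martingale. Hence $EY_0=V$.

For the last assertion, repeat the proof with the maximum in $H$ replaced by the value at $a(t,x,s)$. The estimates then hold in both directions. $\square$

PROPOSITION 7. *Let $(\mu,\alpha^*)$ be a weak equilibrium, $\mathcal D$ a dense subset of $(0,T)$, and $\varepsilon>0$. There is an $\varepsilon$-optimal plan with interior grid points in $\mathcal D$ such that the laws of $(m,C)$ and $(\mu,C)$ are within Prokhorov distance $\varepsilon$.*

*If $\gamma=0$, the plan can be chosen so that each $Q_k(s,\cdot)$ is a step function, and $S_k$ equals a special symbol $\emptyset$ whenever $(t_k,m_{t_k})$ is not active.*

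PROOF. We work on the space of the equilibrium and write $P^*=P^{\alpha^*,\mu}$. Predictable rectangles with endpoints in $\mathcal D\cup\{0,T\}$ generate the predictable $\sigma$-field on $(0,T]$, and $\mathcal G_0$ is trivial. Hence there is a sequence of grids with mesh tending to zero, finite-valued $\mathcal G_{t_k}$-measurable variables $S'_k$, and feedbacks $a'(t,x,S'_{\le k})$, such that $a'(t,X_t)\to\alpha^*(t,X_t)$ in $dt\otimes P^*$-measure. All limits below are taken along this sequence.

If $\gamma\ne0$, put $S=S'$ and $a=a'$. If $\gamma=0$, put $a=a'$ on the first interval and proceed recursively. The measure $m_{t_k}$ is a function of $S_{<k}$.

- If $(t_k,m_{t_k})$ is active, put $S_k=S'_{\le k}$, and $a=a'$ on the next interval.
- Otherwise put $S_k=\emptyset$. On the next interval let $a$ be a Borel maximizer of $f(t_k,x,m_{t_k},\cdot)$.

For $\gamma=0$, all solutions of (3) lie in one compact set of flows. In both cases we therefore have
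$$|b(t,x,m_t,a)-b(t,x,m_t,a')|\le e(x),\qquad f(t,x,m_t,a)\ge f(t,x,m_t,a')-e(x),\tag{5}$$
where $e$ is deterministic, uniformly bounded, and tends to zero locally uniformly.

Apply (1) conditionally on $\mathcal G_T$. With (H) and (5) this gives
$$\|m_t-\mu_t\|^2\le3L^2\int_0^t\|m_r-\mu_r\|^2dr+3E^*\Big[\int_0^T\big(|b(r,X_r,\mu_r,\alpha^*)-b(r,X_r,\mu_r,a')|^2+e(X_r)^2\big)dr\,\Big|\,\mathcal G_T\Big].$$
By Gronwall's lemma, $E\sup_t\|m_t-\mu_t\|^2\to0$. The same estimate yields $\|P^{a,m}-P^*\|\to0$. The second inequality in (5) now implies
$$\liminf J(a,m)\ge J(\alpha^*,\mu).$$

For every feedback $\beta$, (1) gives $\|P^{\beta,m}-P^{\beta,\mu}\|^2\le L^2T\,E\sup_t\|m_t-\mu_t\|^2$. By (2) and the Cauchy–Schwarz inequality,
$$E^{\beta,\mu}\int_0^T\sup_{a\in A}|f(t,X_t,m_t,a)-f(t,X_t,\mu_t,a)|\,dt\to0$$
uniformly in $\beta$, and likewise for $g$. Consequently
$$\sup_\beta J(\beta,m)\le J(\alpha^*,\mu)+o(1)\le J(a,m)+o(1).$$

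Finally, the increments of $C$ after $t_k$ are independent of $\mathcal G_{t_k}$. The conditional law of $S_k$ given $(C,S_{<k})$ therefore depends only on $(C_{\cdot\wedge t_k},S_{<k})$. Taking its quantile function as $Q_k$ reproduces the law of $(C,S)$. This law determines $V$, $V^a$ and the law of $(m,C)$. $\square$

**3. Markovian strategies.** Players can store a signal only when their controls move them, and they can compute it only from quantities that they see. This leads to the following notion.

DEFINITION 8 (*Recordable plan*). A plan is *$\varepsilon$-recordable* if there are Borel maps $q_k$ into a finite alphabet containing $\emptyset$, and maps $\Psi_k$, such that the *records*
$$O_k=q_k(O_{<k},m_{t_k},U_k),\qquad1\le k<K,$$
have the following properties under $\Pi$.

(i) Almost surely, $q_k(O_{<k},\cdot,\cdot)$ is constant near $(m_{t_k},U_k)$.

(ii) Almost surely, $O_k=\emptyset$ unless $(t_k,m_{t_k})$ is active.

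(iii) With probability at least $1-\varepsilon$, $S_{\le k}=\Psi_k(O_{\le k})$ for all $k$.

THEOREM 9. *Suppose that a plan is $\varepsilon$-optimal and $\varepsilon$-recordable. For all sufficiently large $n$ there is a Markovian $\kappa\varepsilon$-equilibrium under which the law of $(\mu^n,C)$ is within Prokhorov distance $\kappa\varepsilon$ of the law of $(m,C)$ in the plan.*

PROOF. The parameters $\eta,\ell,h,\theta,n$ below are chosen in this order. Both $\eta$ and $h$ are smaller than every step of the grid.

*Step 1: The signals.* For $\mathbf x=(x^1,\dots,x^n)$, let $u(\mathbf x)$ be the fractional part of the first coordinate of $(x^1-x^2)/\eta$. In the game put $U_k=u(\mathbf X_{t_k})$, and define $S_k$, $m$ and $O_k$ from $(C,U)$ as in the plan. These random variables do not depend on the profile, although their laws do.

By Lemma 10 below, under every profile and for every player, (4) holds with $\delta=\kappa\sqrt\eta$, and the law of $(C,U_{<K})$ is within $K\delta$ of its law under $\Pi$. Fix $\eta$ so that $(\Lambda+K)\delta\le\varepsilon$.

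*Step 2: An auxiliary profile.* Fix $a_0\in A$. Let $(a_j,\Gamma_j)_{j\ge1}$ enumerate the pairs consisting of a point of a countable dense subset of $A$ and an open ball with rational center and radius. Put $p_j(x)=a_j$ on $\Gamma_j$, and $p_j(x)=a_0$ elsewhere.

Distribute the players cyclically over groups indexed by
$$\mathcal I=\{0\}\cup\{(k,o,j):1\le k<K,\ o\ne\emptyset,\ 1\le j\le\ell\},$$
where $o$ runs through the alphabet. Let $\nu^\iota(\mathbf x)$ be the empirical measure of group $\iota$.

Call $I_k=[t_k,t_k+h)$, $1\le k<K$, the *windows*. Define a profile $\bar\alpha$ as follows.

- During $I_k$, the members of group $(k,O_k,j)$ play $p_j(X^i_t)$, for each $j\le\ell$. All other players play $a_0$.
- At the other times of $[t_k,t_{k+1})$, every player plays $a(t,X^i_t,S_{\le k})$.

For a given realization of $(C,U)$, let $(\rho^\iota)_{\iota\in\mathcal I}$ solve the several-population version of (3) with these feedbacks. Let $\rho$ be the average of these flows. By (1), (H) and Gronwall's lemma,
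$$\sup_{t,\iota}\|\rho^\iota_t-m_t\|\le\kappa\sqrt{Kh}.\tag{6}$$
If $o\ne O_k$, the groups $(k,o,j)$ and $0$ always use the same feedback. Hence
$$\rho^{(k,o,j)}=\rho^0\qquad\text{for }o\ne O_k.\tag{7}$$

By Lemma 12 below we can fix $\ell$ with the following property. For every sufficiently small $h$ there is $\theta>0$ such that, with $\Pi$-probability at least $1-\varepsilon$,
$$\max_{j\le\ell}\operatorname{dist}(\rho^{(k,O_k,j)}_t,\rho^0_t)>2\theta\qquad\text{whenever }O_k\ne\emptyset\text{ and }t\in[t_k+h,T].\tag{8}$$
Here we used that a positive continuous function of $t$ has a positive minimum.

*Step 3: The Markovian profile.* Let $\hat O_k(\mathbf x)$ be the first symbol $o\ne\emptyset$ for which
$$\max_{j\le\ell}\operatorname{dist}(\nu^{(k,o,j)}(\mathbf x),\nu^0(\mathbf x))>\theta.$$
If there is none, put $\hat O_k(\mathbf x)=\emptyset$. Obtain $\alpha$ from $\bar\alpha$ by two replacements.

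- During $I_k$, replace $O_k$ by $q_k(\hat O_{<k}(\mathbf X_t),\mu^n_t,u(\mathbf X_t))$.
- During $[t_k+h,t_{k+1})$, replace $S_{\le k}$ by $\Psi_k(\hat O_{\le k}(\mathbf X_t))$.

The profile $\alpha$ is Markovian.

*Step 4: The two profiles usually agree.* Let $G$ be the event on which (8) and Definition 8(iii) hold, together with
$$\sup_{t,\iota}\operatorname{dist}(\nu^\iota(\mathbf X_t),\rho^\iota_t)<\theta/2,\tag{9}$$
$$q_k(O_{<k},\mu^n_t,u(\mathbf X_t))=O_k\qquad\text{for all }k\text{ and }t\in I_k.\tag{10}$$
On $G$, (7)–(9) imply $\hat O_k(\mathbf X_t)=O_k$ for all $t\ge t_k+h$. Thus $\alpha_t=\bar\alpha_t$ for all $t$ on $G$.

We claim that, for small $h$ and then large $n$,
$$\sup_{i,\beta}P^{(\bar\alpha^{-i},\beta)}(G^c)\le\kappa\varepsilon.\tag{11}$$
The conditions (8) and 8(iii) concern only $(C,U)$, so Step 1 applies to them. Condition (9) follows from Lemma 11 below.

For (10), use Definition 8(i) to choose $\varepsilon'>0$, independently of $h$, so that the following holds with $\Pi$-probability at least $1-\varepsilon$. For every $k$, we have $U_k\in(\varepsilon',1-\varepsilon')$, and $q_k(O_{<k},\cdot,\cdot)$ is constant on the product of the $\varepsilon'$-neighborhoods of $m_{t_k}$ and $U_k$.

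Now take $h$ small. By (6) and the continuity of $m$, we have $\operatorname{dist}(\rho_t,m_{t_k})<\varepsilon'/2$ on all windows, with $\Pi$-probability at least $1-\varepsilon$. Since drifts are bounded, $X^1-X^2$ oscillates by less than $\varepsilon'\eta$ on each window, with probability at least $1-\varepsilon$ under every profile. Together with Lemma 11, this gives (10) outside an event of probability $\kappa\varepsilon$, and proves (11).

Stochastic integrals agree almost surely on an event on which their integrands agree. Hence the densities of $P^{(\alpha^{-i},\beta)}$ and $P^{(\bar\alpha^{-i},\beta)}$ coincide on $G$. So do those of $P^\alpha$ and $P^{\bar\alpha}$. The rewards are bounded, and (11) yields
$$|J_i(\alpha^{-i},\beta)-J_i(\bar\alpha^{-i},\beta)|+|J_i(\alpha)-J_i(\bar\alpha)|+\|P^\alpha-P^{\bar\alpha}\|\le\kappa\varepsilon.\tag{12}$$

*Step 5: Verification.* Under $P^{(\bar\alpha^{-i},\beta)}$, let $\Delta$ be the expectation of
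$$\int_0^T(1+\chi(t))\sup_{a\in A}\big|(b,f)(t,X^i_t,\mu^n_t,a)-(b,f)(t,X^i_t,m_t,a)\big|\,dt+|g(X^i_T,\mu^n_T)-g(X^i_T,m_T)|.$$
The laws of $(X^i_t,m_t)$ are tight, uniformly in all parameters. By (6), Lemma 11 and the continuity of the coefficients,
$$\lim_{h\to0}\ \limsup_{n\to\infty}\ \sup_{i,\beta}\Delta=0.$$
We may therefore require that $(1+\Lambda)\Delta\le\varepsilon$ for large $n$. We also take $h$ so small that
$$2Kh\sup|f|+2\Lambda\sup|b|\sum_k\int_{I_k}\chi(t)\,dt\le\varepsilon.$$

Apply Proposition 6 to $X^i$, with $\vartheta_t=b(t,X^i_t,\mu^n_t,\beta_t)$. It gives
$$J_i(\bar\alpha^{-i},\beta)\le V+2\varepsilon$$
for every strategy $\beta$. Under $\bar\alpha$, player $i$ follows $a$ outside the windows. The second part of Proposition 6 therefore gives $J_i(\bar\alpha)\ge V^a-3\varepsilon$. Since $V\le V^a+\varepsilon$, (12) shows that $\alpha$ is a $\kappa\varepsilon$-equilibrium.

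For small $h$ and large $n$, (6) and Lemma 11 give $\sup_t\operatorname{dist}(\mu^n_t,m_t)\le\varepsilon$ with $P^{\bar\alpha}$-probability at least $1-\varepsilon$. Step 1 and (12) now prove the assertion on the laws. $\square$

We turn to the three lemmas used in the proof, keeping its notation.

LEMMA 10 (*Lottery*). *Under every $P^\alpha$ and for every $i$, (4) holds for $X=X^i$ with $\delta=\kappa\sqrt\eta$. The law of $(C,U_{<K})$ is within $K\delta$ in total variation of its law under $\Pi$.*

PROOF. Remove the drifts of the players $1$, $2$ and $i$ on $[t_k-\eta,t_k]$. By (1), this changes the measure by at most $\sup|b|\sqrt{3\eta}$.

Choose $l\in\{1,2\}$ with $l\ne i$. Under the new measure, condition on $\mathcal F_{t_k-\eta}$ and on the increments over this interval of $B$ and of $W^{l'}$, $l'\in\{1,2,i\}\setminus\{l\}$. This determines $(X^i_{t_k},C_{\cdot\wedge t_k},U_{<k})$. The variable $U_k$ is then the fractional part of a normal variable with variance $1/\eta$.

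If a probability density $\varphi$ is wrapped onto $[0,1)$, its $L^1$-distance from the constant $1$ is at most $\int|\varphi'|$. In our case this is less than $\sqrt\eta$, which proves (4). The second assertion follows by induction on $k$, since the increments of $C$ after $t_k$ are independent of $\mathcal F_{t_k}$. $\square$

LEMMA 11 (*Law of large numbers*). *For fixed $\eta,\ell,h$ and every $\theta'>0$,*
$$\lim_{n\to\infty}\ \sup_{i,\beta}P^{(\bar\alpha^{-i},\beta)}\Big(\sup_{t,\iota}\operatorname{dist}(\nu^\iota(\mathbf X_t),\rho^\iota_t)>\theta'\Big)=0.$$

PROOF. By (2), it suffices to prove this after removing the drifts of the players $1$, $2$ and $i$ on all of $[0,T]$. The resulting measure does not involve $\beta$.

Condition on $B$ and on the paths of these players. This fixes $(C,U)$, whose law no longer depends on $n$ or $i$. It also fixes the feedbacks of the remaining $n'$ players and the flows $\rho^\iota$. Our estimates will depend on the frozen paths only through $(C,U)$. Dominated convergence will then remove the conditioning.

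Let $Q'$ be the conditional law of the remaining players, and $\tilde\mu$ their empirical measure. We have $\|\tilde\mu_t-\mu^n_t\|\le6/n$. Let $Q$ be the law under which they are independent and use the same feedbacks, with $\rho$ in place of $\mu^n$ in the drift. Write $\mathcal H_t=\operatorname{Ent}(Q'|Q)$ for the entropy up to time $t$.

Let $\phi_\tau$ be the Gaussian kernel of variance $\tau$, and put
$$D_t=\|(\tilde\mu_t-\rho_t)*\phi_\tau\|,\qquad e_\tau(t,x,\nu)=\sup_{a\in A}|b(t,x,\nu,a)-b(t,x,\nu*\phi_\tau,a)|.$$
The two drifts of player $l$ differ by at most
$$6L/n+LD_t+e_\tau(t,X^l_t,\tilde\mu_t)+e_\tau(t,X^l_t,\rho_t).$$
As $\tau\to0$, the bounded functions $e_\tau$ tend to zero uniformly on compact sets. Since drifts are bounded, the laws of $(X^l_t,\tilde\mu_t)$ under $Q'$ are tight uniformly in $n,l,t$. Hence (1) gives
$$\frac{\mathcal H_t}{n'}\le\kappa\int_0^tE^{Q'}D_r^2\,dr+\varepsilon_\tau+\frac\kappa{n^2},\tag{13}$$
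where $\varepsilon_\tau$ does not depend on $n$ and tends to zero with $\tau$.

The law of large numbers in $L^1(\mathbb R^d)$ gives $E^QD_r\to0$. Moving one player changes $D_r$ by at most $2/n'$. The bounded differences inequality therefore implies
$$E^Q\exp\big(n'(D_r-E^QD_r)^2/6\big)\le2.$$
By the entropy inequality,
$$E^{Q'}D_r^2\le2(E^QD_r)^2+12(\mathcal H_r+\log2)/n'.$$
Insert this in (13) and apply Gronwall's lemma. Letting $n\to\infty$ and then $\tau\to0$, we obtain $\mathcal H_T=o(n)$.

Under $Q$, the average over a group of a bounded function of the paths deviates from its mean by a fixed amount with exponentially small probability. For every event $\mathcal N$ we have
$$Q'(\mathcal N)\le\frac{\mathcal H_T+\log2}{\log(1/Q(\mathcal N))}.$$
Thus the empirical measure of each group on path space converges weakly, in $Q'$-probability, to the law of one member under $Q$. The marginals of this law are $\rho^\iota_t$. Convergence on path space implies convergence of the marginals, uniformly in $t$. $\square$

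LEMMA 12 (*Persistence of records*). *For $\Pi$-almost every $(C,U)$ and every $k$ with $O_k\ne\emptyset$, there is $j$ with the following property. If $\ell\ge j$ and $h$ is sufficiently small, then*
$$\rho^{(k,O_k,j)}_t\ne\rho^0_t\qquad\text{for all }t\in[t_k+h,T].$$

PROOF. By Definition 8(ii), $(t_k,m_{t_k})$ is active. The drift is continuous and $m_{t_k}$ has full support. Hence there are $j$ and a unit vector $e$ such that
$$\zeta:=\int_{\Gamma_j}e\cdot\big[b(t_k,x,m_{t_k},a_j)-b(t_k,x,m_{t_k},a_0)\big]\,m_{t_k}(dx)>0.$$

Put $\iota=(k,O_k,j)$ and pass to the coordinate $y=x-C_t$. Let $\tilde\rho^\iota,\tilde\rho^0$ be the translated flows and $v^\iota,v^0$ their drift fields. The fields agree outside $I_k$. In particular, $w=\tilde\rho^\iota-\tilde\rho^0$ vanishes at time $t_k$.

Choose $\varphi\in C_c^\infty$ with $\nabla\varphi=e$ on $\Gamma_j-C_{t_k}$. The Fokker–Planck equations give
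$$\langle w_{t_k+h},\varphi\rangle=\int_{I_k}\big\langle w_t,\tfrac12\Delta\varphi+v^0\cdot\nabla\varphi\big\rangle\,dt+\int_{I_k}\big\langle\tilde\rho^\iota_t,(v^\iota-v^0)\cdot\nabla\varphi\big\rangle\,dt.$$
By (6), the first integral is $O(h^{3/2})$. The second is $h\zeta+o(h)$, by (6), continuity, and $m_{t_k}(\partial\Gamma_j)=0$. So $w_{t_k+h}\ne0$ for small $h$.

On $[t_k+h,T]$ both flows have the same bounded drift $v$. For either of them, (2) gives
$$|\langle\tilde\rho_t,\varphi\rangle|\le\kappa\big(E\varphi(\xi+W_t)^2\big)^{1/2}\le\kappa t^{-d/4}\|\varphi\|_{L^2}.$$
Thus $w$ is bounded in $L^2$ on this interval.

Put $\mathcal A=1-\frac12\Delta$. Equip $H^{-1}(\mathbb R^d)$ with the scalar product $(w,w')=\langle\mathcal A^{-1}w,w'\rangle$ and the associated norm $|\cdot|$. Then $(\mathcal Aw,w)=\|w\|_{L^2}^2$, and
$$\partial_tw+\mathcal Aw=F:=w-\operatorname{div}(vw),\qquad|F|\le\kappa\|w\|_{L^2}.$$
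The energy estimate for the heat equation gives $w\in L^2(H^1)\cap C(L^2)$ and $\partial_tw\in L^2(H^{-1})$.

As long as $w\ne0$, the quotient $\Theta=(\mathcal Aw,w)/|w|^2$ is therefore absolutely continuous. Since $(\mathcal Aw-\Theta w,w)=0$,
$$\Theta'=\frac{2(\mathcal Aw-\Theta w,F)-2|\mathcal Aw-\Theta w|^2}{|w|^2}\le\frac{|F|^2}{2|w|^2}\le\kappa\Theta.$$
Hence $\Theta$ stays bounded. Finally,
$$(\log|w|)'=\frac{(F,w)}{|w|^2}-\Theta\ge-\kappa\sqrt\Theta-\Theta,$$
so $w$ cannot reach zero in finite time. $\square$

**4. Games without common noise.** Here no assumption on the action of the control is needed. Signals that arrive while the control has no effect are simply drawn later.

THEOREM 13. *Assume (H) and $\gamma=0$. Then every weak equilibrium is attainable.*

PROOF. Take the plan of Proposition 7. Put $q_k(s,m,u)=Q_k(s,u)$, so that $O_k=S_k$, and let $\Psi_k$ be the identity. Condition (i) of Definition 8 holds because $Q_k(s,\cdot)$ is a step function. Condition (ii) is part of Proposition 7, and (iii) holds surely.

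Theorem 9 therefore applies for every $\varepsilon>0$. Letting $\varepsilon$ tend to zero sufficiently slowly with $n$ proves the assertion. $\square$

REMARK 14. Suppose in addition that all the sets
$$\{(b(t,x,m,a),y):a\in A,\ y\le f(t,x,m,a)\}$$
are convex. The limit theorems of [11, 12] state that the laws of $\mu^n$ along any sequence of Markovian $\varepsilon_n$-equilibria with $\varepsilon_n\to0$ are tight, and that every limit point is the law of the flow of a weak equilibrium. With Theorem 13 we obtain an exact description for $\gamma=0$: *the limit points of Markovian approximate equilibria are precisely the weak equilibria.*

REMARK 15. Some condition that ensures uniqueness in (3) is needed. If $b$ does not depend on $a$ and $f=g=0$, the law of $\mu^n$ is the same for all profiles, whereas every solution of (3) is an equilibrium. We also point out that our strategies use the labels of the players, as the definitions in [11, 12] allow. We make no claim for strategies of the symmetric form $\alpha(t,X^i_t,\mu^n_t)$, for exact Nash equilibria, or for the unbounded coefficients also considered in [12].

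**5. Games with common noise.** The common noise cannot be postponed. The players must be able to record it as it arrives.

THEOREM 16. *Assume (H), and let $\gamma$ be arbitrary. Suppose that the set $\mathcal D$ of times $t\in(0,T)$ for which $(t,m)$ is active for every $m\in\mathcal P$ is dense. Then every weak equilibrium is attainable.*

This covers, for example, the drift $b=a$ whenever $A\subset\mathbb R^d$ has at least two points.

PROOF. Take the plan of Proposition 7, with interior grid points in $\mathcal D$. We show that it becomes $\varepsilon$-recordable after a refinement of its grid.

Let $e$ be a unit vector, and apply dominated convergence to $R\sin(e\cdot X_t/R)-R\sin(e\cdot X_0/R)$ in (3). We obtain
$$e\cdot C_t=\lim_{R\to\infty}\int R\sin\frac{e\cdot x}R\,(m_t-\lambda)(dx)-\int_0^t\!\!\int e\cdot b\big(r,x,m_r,a(r,x,S)\big)\,m_r(dx)\,dr.$$
Thus $C_{\cdot\wedge t_k}$ is a measurable function of $m_{\cdot\wedge t_k}$ and $S_{<k}$. By induction, $S_{\le k}$ is a measurable function of $m_{\cdot\wedge t_k}$ and $U_{\le k}$.

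Choose a countable dense set $\mathcal D_0\subset\mathcal D$ containing the interior grid points. Put $U(t_k)=U_k$, and attach new independent uniform variables $U(t)$ to the other points of $\mathcal D_0$.

Choose increasing finite partitions of $\mathcal P\times[0,1)$ that generate its Borel $\sigma$-field, and whose cells have boundaries of measure zero for each of the laws of $(m_t,U(t))$, $t\in\mathcal D_0$. Such partitions are generated by balls with centers in a countable dense set and suitable radii.

Now let finite subsets of $\mathcal D_0$ increase to $\mathcal D_0$. At each of their points $t$, record the cell containing $(m_t,U(t))$, using finer and finer partitions. Since $m$ is continuous, the records up to time $t_k$ generate in the limit a $\sigma$-field for which $S_{\le k}$ is measurable. By martingale convergence, at some finite stage every $S_{\le k}$ agrees with a function of the records up to $t_k$, outside one event of probability at most $\varepsilon$.

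Add the times of this stage to the grid, with constant signals. This changes neither $m$ nor $V$ nor $V^a$. We have just obtained condition (iii) of Definition 8. Condition (i) follows from the choice of the boundaries, and (ii) holds because all interior grid points belong to $\mathcal D$. We conclude by Theorem 9, as in the proof of Theorem 13. $\square$

The hypothesis on $\mathcal D$ cannot be omitted, even for strong equilibria.

THEOREM 17. *There is a game with common noise, satisfying (H) and the convexity condition of Remark 14, which has a strong equilibrium $(\mu,\alpha^*)$ such that $\mu^n$ does not converge in law to $\mu$ under any sequence of Markovian profiles.*

PROOF. Take $d=2$, $T=2$, $\lambda=\delta_0$, $\gamma=\operatorname{diag}(1,0)$ and $A=[-1,1]$. Choose a continuous $\psi:\mathbb R\to[-1,1]$ with $\psi(\sin y)=\operatorname{sign}(y)\sqrt{|y|}$ for $|y|\le1$. Put
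$$b=\big(0,(t-1)^+a\big),\qquad f=-\Big(a-\psi\Big(e^{t/2}\int\sin x_2\,m(dx)\Big)\Big)^2,\qquad g=0.$$
The drift is affine and the reward is concave in $a$, so the convexity condition holds.

Let $B^1$ be the first coordinate of $B$, and put
$$\zeta=\operatorname{sign}(B^1_{1/2}),\qquad y_t=\zeta\,\frac{((t-1)^+)^4}{16}.$$
Let $\mu_t$ be the normal law with mean $(B^1_t,y_t)$ and covariance $tI$. Then $e^{t/2}\int\sin x_2\,d\mu_t=\sin y_t$. The best response to $\mu$ is therefore $\alpha^*_t=\zeta((t-1)^+)^2/4$, and it is unique up to null sets. Since $y'_t=(t-1)^+\alpha^*_t$, the pair $(\mu,\alpha^*)$ is a strong equilibrium.

Suppose that $\mu^n$ converges in law to $\mu$ under Markovian profiles $\alpha$. Choose a continuous $\varphi:\mathcal P\to[-1,1]$ with $\varphi(\mu_2)=\zeta$; a truncated multiple of $\int\sin x_2\,dm$ will do. Put
$$\zeta^n=\operatorname{sign}\int\tanh x_1\,d\mu^n_{1/2}.$$
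Convergence in law gives $E^\alpha[\varphi(\mu^n_2)\zeta^n]\to1$. There is no drift before time $1$, so $P^\alpha(\zeta^n=\zeta)\to1$ by the law of large numbers. Consequently,
$$E^\alpha[\varphi(\mu^n_2)\zeta]\longrightarrow1.\tag{14}$$

For a Markovian profile, the density of $P^\alpha$ and the position $\mathbf X_2$ are functions of $\mathbf X_1$ and of the Brownian increments after time $1$. Hence $E^\alpha[\varphi(\mu^n_2)\mid\mathcal F_1]$ is a function of $\mathbf X_1$ bounded by $1$. In turn, $\mathbf X_1$ is a function of $B^1_1$ and of the idiosyncratic noises, which are independent of $B$. It follows that
$$E^\alpha[\varphi(\mu^n_2)\zeta]\le E\big|E[\zeta\mid B^1_1]\big|<1.$$
The last inequality is strict because $B^1_{1/2}$ has a nondegenerate normal law given $B^1_1$. The bound does not depend on $n$, which contradicts (14). $\square$
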